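\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\unit}{\mathbf{1}_{\RR_+}}

\title{The Poisson-Newton formula as a sum of residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Poisson-Newton formula of Mu\~noz and
P\'erez-Marco for meromorphic Dirichlet series of finite order, including the
terms supported at the origin. The formula is obtained by differentiating the
statement that the residues of a certain function add up to zero. The proof
rests on the residue theorem and Jensen's formula. It uses neither Hadamard's
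factorization theorem nor any integral transform, and it computes the terms at
the origin explicitly.
\end{abstract}

\maketitle

\section{Introduction}

Newton's formulas for the power sums of the roots of a polynomial can be proved
in one line. If $p(z)=\prod_\alpha(1-\alpha z)$ and $-\log p(z)=\sum b_mz^m$,
then for $m\geq1$ the residues of $z^{-m}p'(z)/p(z)$ add up to zero, that is,
$$
\sum_\alpha \alpha^m=m\,b_m\,.
$$
Mu\~noz and P\'erez-Marco \cite{MPM} extended this identity to every Dirichlet
series $f(s)=1+\sum a_ne^{-\lambda_ns}$ that continues to a meromorphic function
of finite order on $\CC$. If $\sum n_\rho\,\rho$ is the divisor of $f$ and
$-\log f(s)=\sum b_\bk e^{-\mu_\bk s}$, their \emph{Poisson-Newton formula} reads
$$
\sum_\rho n_\rho e^{\rho t}=\sum_\bk \mu_\bk b_\bk\,\delta_{\mu_\bk}
$$
as distributions on $t>0$. Their main theorem \cite[Theorem 4.1]{MPM} is a finer
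identity, valid on all of $\RR$, with additional terms supported at $t=0$. They
derive from it the Poisson summation formula, the explicit formula for the Riemann
zeta function, and the Selberg trace formula.

The proofs in \cite{MPM,MPM-long,MPM-genus} follow a common plan. One expands
$f'/f$ by Hadamard's factorization theorem, computes the Laplace transforms of the
two sides, and concludes by the uniqueness theorem for Laplace transforms of
distributions. Factorization theorems play a similar role in trace formulas for
resonances (see \cite{Zw,J}). In number theory it is more usual to start from
Perron's inversion formula and move the line of integration, which requires bounds
for $f'/f$ on contours chosen between the zeros \cite[Chapter 12]{MV}. For finite
Dirichlet series there are short residue proofs \cite{KS,OU}. These use the fact
that the zeros lie in a strip, with an exponential expansion of $f'/f$ on each
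side of it, and this fails already for the zeta function.

The aim of this note is to show that the one-line proof above works in general.
For fixed $t\geq0$ we remove from $\log f$ its finitely many terms of frequency
less than $t$, by setting
$$
h(s)=f(s)\exp\Big(\sum_{\mu_\bk<t}b_\bk e^{-\mu_\bk s}\Big).
$$
Then $e^{ts}\log|h(s)|$ has polynomial growth, in the mean, on whole circles. It
follows that for large $N$ the residues of $s^{-N}e^{ts}\,h'(s)/h(s)$ add up to
zero. This is an identity between numbers, and differentiating it in $t$ gives the
Poisson-Newton formula. The case $t=0$ identifies the terms at the origin.

The deduction in \cite{MPM} is short once Hadamard's theorem and the Laplace
theory of distributions are granted. The simplification is that both are removed,
and that no inversion formula or estimate for $f'/f$ takes their place. What
remains is one integration by parts (Lemma \ref{lem:jensen}) and one computation
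of residues (Proposition \ref{prop:residues}). The conclusion is also more
explicit: the terms at the origin are read from the Laurent expansion of $f'/f$ at
a single point.

The ingredients are classical. Summing residues over expanding circles is Cauchy's
method. Subtracting a partial sum, and then estimating the tail on the right and
the partial sum on the left, is the device used in Newman's proof of the prime
number theorem \cite{N}. Lemma \ref{lem:jensen} is a variant of the formulas of
Jensen and Littlewood \cite[\S9.9]{T}. Its use at $t=0$ is close to the standard
derivation of Hadamard's theorem from the Poisson-Jensen formula
\cite[Chapter 5]{A}. For the zeta function, Proposition \ref{prop:residues} is an
explicit formula for Riesz means, of a familiar type.

\section{Newton-Cramer distribution}\label{sec:def}

This section sets up the objects that appear in the theorem, following \cite{MPM}.

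Let $f\not\equiv0$ be meromorphic on $\CC$ and of finite order. Write $n_\rho$ for
its order of vanishing at $\rho$, so that $n_\rho<0$ at a pole. Finite order is
used only through the following two bounds. For some $M>0$, as $r\to\infty$,
\begin{equation}\label{eqn:order}
\int_0^{2\pi}\big|\log|f(re^{i\theta})|\big|\,d\theta=O(r^M),
\qquad
\sum_{|\rho|\leq r}|n_\rho|=O(r^M).
\end{equation}
Both are immediate from Jensen's formula. Indeed, in Nevanlinna's notation
\cite[Chapter 1]{H}, finite order means that $m(r,f)+N(r,f)=O(r^M)$, and Jensen's
formula says that this quantity changes by a constant when $f$ is replaced by
$1/f$. The integral in (\ref{eqn:order}) equals $2\pi\,(m(r,f)+m(r,1/f))$, and for
$r\geq1$ the sum is at most $N(er,f)+N(er,1/f)$.

By the second bound, there is a least integer $d\geq1$ with
$\sum_{\rho\neq0}|n_\rho|\,|\rho|^{-d}<\infty$. Suppose that the divisor of $f$
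lies in a left half plane, and fix any $\sigma\in\CC$, which may belong to the
divisor. For integers $N\geq d$ and for $t\in\RR_+=[0,\infty)$, put
$$
K_N(t)=n_\sigma\frac{t^N}{N!}
+\sum_{\rho\neq\sigma}n_\rho\,\frac{e^{(\rho-\sigma)t}}{(\rho-\sigma)^N}\,.
$$
These series converge absolutely, and uniformly on bounded intervals. Hence $K_N$
is continuous and of at most exponential growth, and
\begin{equation}\label{eqn:derivative}
K_{N+1}'=K_N \quad\text{on }\RR_+\qquad(N\geq d),
\end{equation}
with a right derivative at $0$. Let $D$ denote differentiation of distributions on
$\RR$. The \emph{Newton-Cramer distribution} of $f$ is
$$
W_\sigma(f)=e^{\sigma t}D^d\big((K_d(t)-K_d(0))\,\unit\big).
$$
Differentiating term by term, we see that it equals $\sum n_\rho e^{\rho t}$ on
$t>0$. Because $K_d$ grows at most exponentially, $W_\sigma(f)$ is \emph{Laplace
transformable}: its support is bounded on the left, and $e^{-at}W_\sigma(f)$ is
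tempered for large real $a$.

Let $\Pi$ be the canonical product of genus $d-1$, centered at $\sigma$, that has
the same divisor as $f$. Its logarithmic derivative is
\begin{equation}\label{eqn:G}
G(s)=\frac{n_\sigma}{s-\sigma}+\sum_{\rho\neq\sigma}n_\rho\,
\frac{(s-\sigma)^{d-1}}{(\rho-\sigma)^{d-1}}\,\frac1{s-\rho}\,.
\end{equation}
The \emph{discrepancy} of $f$ is the entire function
$$
P_{f,\sigma}=G-\frac{f'}{f}\,.
$$
Equivalently, $P_{f,\sigma}=-Q'$, where $f=e^Q\,\Pi$. We do not assume that it is
a polynomial, since this will come out of the proof.

Write the Laurent expansion of $f'/f$ at $\sigma$ as
\begin{equation}\label{eqn:laurent}
\frac{f'(s)}{f(s)}=\frac{n_\sigma}{s-\sigma}+\sum_{j\geq0}\ell_j\,(s-\sigma)^j .
\end{equation}
Expanding each term of the sum in (\ref{eqn:G}) as a geometric series gives, for
$s$ near $\sigma$,
\begin{equation}\label{eqn:taylor}
P_{f,\sigma}(s)=-\sum_{j=0}^{d-2}\ell_j\,(s-\sigma)^j
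-\sum_{N\geq d}\big(K_N(0)+\ell_{N-1}\big)(s-\sigma)^{N-1}.
\end{equation}

\section{Jensen formula with a weight}

The next lemma shows that a sum of residues of $\omega\,h'/h$ vanishes, given a
bound on $\log|h|$ alone. We write $s=re^{i\theta}$.

\begin{lemma}\label{lem:jensen}
Let $h\not\equiv0$ be meromorphic on $\CC$, and let $\omega$ be holomorphic
outside a disc. Suppose that
\begin{equation}\label{eqn:small}
\int_0^{2\pi}\big(|\omega(s)|+|s\,\omega'(s)|\big)\,
\big|\log|h(s)|\big|\,d\theta\longrightarrow0 \qquad (r\to\infty).
\end{equation}
Suppose also that the integrals
$$
I(r)=\frac1{2\pi i}\int_{|s|=r}\omega(s)\,\frac{h'(s)}{h(s)}\,ds\,,
$$
taken over the circles that miss the divisor of $h$, have a finite limit $I$ as
$r\to\infty$. Then $I=0$.
\end{lemma}

\begin{proof}
Let $u=\log|h|$. We have $r\partial_r-i\partial_\theta=2s\,\partial/\partial s$,
and $2\,\partial u/\partial s=h'/h$ off the divisor. Therefore
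$$
s\,\omega\,\frac{h'}{h}=(r\partial_r-i\partial_\theta)(\omega u)-2s\,\omega'u\,.
$$
For large $R$, integrate this over the annulus $R\leq r\leq2R$ with respect to
$d\theta\,dr/r$. Every term is integrable, because $u$ and its first derivatives
are $O(|s-\rho|^{-1})$ near a point $\rho$ of the divisor. Only finitely many
circles and radial segments of the annulus meet the divisor, and on all the others
the fundamental theorem of calculus applies. So the term in $\partial_\theta$
contributes nothing, and
$$
2\pi\int_R^{2R}I(r)\,\frac{dr}r
=\left[\int_0^{2\pi}\omega u\,d\theta\right]_{r=R}^{r=2R}
-2\int_R^{2R}\!\!\int_0^{2\pi}s\,\omega'u\,d\theta\,\frac{dr}r\,.
$$
As $R\to\infty$, the left side tends to $2\pi I\log2$, and the right side tends to
$0$ by (\ref{eqn:small}).
\end{proof}

\section{Dirichlet series}

Now let
$$
f(s)=1+\sum_{n\geq1}a_ne^{-\lambda_ns},\qquad a_n\in\CC,\quad
0<\lambda_1<\lambda_2<\cdots,
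$$
where the sequence $(\lambda_n)$ is finite or tends to infinity. We assume that
the series converges absolutely in some right half plane, and that $f$ continues
to a meromorphic function of finite order on $\CC$.

Choose $c\in\RR$ so large that $q=\sum|a_n|e^{-\lambda_nc}<1$. Then $|f-1|\leq q$
on $\Re s\geq c$, so the divisor lies in $\Re s<c$ and Section \ref{sec:def}
applies. Let $\Lambda$ be the set of non-zero, finitely supported sequences
$\bk=(k_n)$ of non-negative integers. With $\|\bk\|=\sum k_n$, put
$$
\mu_\bk=\langle\boldsymbol\lambda,\bk\rangle=\sum_n\lambda_nk_n\,,\qquad
b_\bk=(-1)^{\|\bk\|}\,(\|\bk\|-1)!\,\prod_n\frac{a_n^{k_n}}{k_n!}\,.
$$
The power series of the logarithm and the multinomial theorem give
\begin{equation}\label{eqn:log}
-\log f(s)=\sum_{\bk\in\Lambda}b_\bk e^{-\mu_\bk s}\qquad(\Re s\geq c),
\end{equation}
and the convergence is absolute, since
$$
B:=\sum_{\bk\in\Lambda}|b_\bk|\,e^{-\mu_\bk c}=\sum_{m\geq1}\frac{q^m}m<\infty\,.
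$$
All the frequencies $\mu_\bk$ are at least $\lambda_1$, and for each $t$ only
finitely many $\bk$ satisfy $\mu_\bk\leq t$.

\begin{proposition}\label{prop:residues}
For every $N\geq d$, and every $t\geq0$ which is not one of the $\mu_\bk$,
\begin{equation}\label{eqn:residues}
K_N(t)+\sum_{j=0}^{N-1}\ell_j\,\frac{t^{N-1-j}}{(N-1-j)!}
=\sum_{\mu_\bk<t}\mu_\bk b_\bk\,e^{-\mu_\bk\sigma}\,
\frac{(t-\mu_\bk)^{N-1}}{(N-1)!}\,.
\end{equation}
\end{proposition}

\begin{proof}
The index set on the right is locally constant in $t$. So, by
(\ref{eqn:derivative}), the identity for $N$ is the derivative of the identity for
$N+1$. It is therefore enough to treat $N>M+1$, with $M$ as in (\ref{eqn:order}).
Fix $t$ and set
$$
h(s)=f(s)\exp\Big(\sum_{\mu_\bk<t}b_\bk e^{-\mu_\bk s}\Big),\qquad
\omega(s)=\frac{e^{(s-\sigma)t}}{(s-\sigma)^N}\,.
$$
The sum in the exponent is finite, so $h$ is meromorphic on $\CC$ and has the same
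divisor as $f$.

Let $x=\Re s$. For $x\geq c$, the expansion (\ref{eqn:log}) gives
$$
e^{tx}\,\big|\log|h(s)|\big|
\leq\sum_{\mu_\bk>t}|b_\bk|\,e^{(t-\mu_\bk)x}\leq e^{tc}B\,.
$$
For $x\leq c$, the definition of $h$ gives
\begin{align*}
e^{tx}\,\big|\log|h(s)|\big|
&\leq e^{tx}\,\big|\log|f(s)|\big|+\sum_{\mu_\bk<t}|b_\bk|\,e^{(t-\mu_\bk)x}\\
&\leq e^{tc}\Big(\big|\log|f(s)|\big|+B\Big).
\end{align*}
In both cases we have used that each exponential is largest at $x=c$. Since
$|\omega|+|s\,\omega'|=O(r^{1-N}e^{tx})$, these bounds and (\ref{eqn:order}) show
that the integral in (\ref{eqn:small}) is $O(r^{M+1-N})$. Hence it tends to $0$.

It remains to compute the residues of
$$
\omega\,\frac{h'}h=\omega\,\frac{f'}f
-\sum_{\mu_\bk<t}\mu_\bk b_\bk\,e^{-\mu_\bk\sigma}\,
\frac{e^{(s-\sigma)(t-\mu_\bk)}}{(s-\sigma)^N}\,.
$$
The function $\omega f'/f$ has residue $n_\rho\,\omega(\rho)$ at each
$\rho\neq\sigma$. By (\ref{eqn:laurent}), its residue at $\sigma$ is
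$$
n_\sigma\frac{t^N}{N!}+\sum_{j=0}^{N-1}\ell_j\,\frac{t^{N-1-j}}{(N-1-j)!}\,.
$$
These residues form an absolutely convergent series, whose sum is the left side of
(\ref{eqn:residues}). The finite sum over $\bk$ is holomorphic away from $\sigma$,
and its residue at $\sigma$ is the right side of (\ref{eqn:residues}). By the
residue theorem, $I(r)$ tends to the difference of the two sides. By Lemma
\ref{lem:jensen}, this difference is zero.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Poisson-Newton formula]\label{thm:main}
For every $\sigma\in\CC$, the discrepancy of the Dirichlet series $f$ is the
polynomial
\begin{equation}\label{eqn:P}
P_{f,\sigma}(s)=-\sum_{j=0}^{d-2}\ell_j\,(s-\sigma)^j .
\end{equation}
In particular, the genus $g=\max(\deg Q,d-1)$ of $f$ equals $d-1$. Writing
$P_{f,\sigma}(s)=\sum_{j=0}^{g-1}c_j(\sigma)s^j$, we have
\begin{equation}\label{eqn:main}
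W_\sigma(f)=\sum_{j=0}^{g-1}c_j(\sigma)\,\delta_0^{(j)}
+\sum_{\bk\in\Lambda}\langle\boldsymbol\lambda,\bk\rangle\,b_\bk\,
\delta_{\langle\boldsymbol\lambda,\bk\rangle}
\end{equation}
as Laplace transformable distributions on $\RR$.
\end{theorem}

\begin{proof}
At $t=0$, identity (\ref{eqn:residues}) says that $K_N(0)+\ell_{N-1}=0$ for all
$N\geq d$. So (\ref{eqn:taylor}) reduces to (\ref{eqn:P}).

Next take $N=d$ in (\ref{eqn:residues}), and use $\ell_{d-1}=-K_d(0)$. With the
notation $Y_m(t)=\frac{t^m}{m!}\unit(t)$, we get for almost every $t\in\RR$
$$
(K_d(t)-K_d(0))\,\unit(t)=-\sum_{j=0}^{d-2}\ell_j\,Y_{d-1-j}(t)
+\sum_{\bk\in\Lambda}\mu_\bk b_\bk\,e^{-\mu_\bk\sigma}\,Y_{d-1}(t-\mu_\bk),
$$
where the last sum is locally finite. Apply $e^{\sigma t}D^d$ to both sides. Since
$D^{m+1}Y_m=\delta_0$ and $e^{\sigma t}D^j\delta_0=(D-\sigma)^j\delta_0$, we
obtain
$$
W_\sigma(f)=-\sum_{j=0}^{d-2}\ell_j\,(D-\sigma)^j\delta_0
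+\sum_{\bk\in\Lambda}\mu_\bk b_\bk\,\delta_{\mu_\bk}\,.
$$
By (\ref{eqn:P}), the first term is $P_{f,\sigma}(D)\,\delta_0$, so this is
(\ref{eqn:main}). Finally $\sum\mu_\bk|b_\bk|e^{-(c+1)\mu_\bk}\leq B$. Hence the
last series, multiplied by $e^{-(c+1)t}$, converges in total variation, and so it
converges as a series of Laplace transformable distributions.
\end{proof}

Formula (\ref{eqn:main}) is \cite[Theorem 4.1]{MPM}, under the same hypotheses.
The equality $g=d-1$ is also due to Mu\~noz and P\'erez-Marco
\cite{MPM-long,MPM-genus}, who deduce it from (\ref{eqn:main}) by comparing orders
of distributions.

\begin{remark}
There is a companion statement \cite[Theorem 3.1]{MPM} for an arbitrary $f$ as in
Section \ref{sec:def}, namely
$W_\sigma(f)=P_{f,\sigma}(D)\,\delta_0+\cL^{-1}(f'/f)$. It means that
$P_{f,\sigma}$ is a polynomial and that $W_\sigma(f)-P_{f,\sigma}(D)\,\delta_0$
has Laplace transform $f'/f$. We have not needed it, but it too can be proved
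without quoting Hadamard's theorem. Lemma \ref{lem:jensen}, with $h=f$ and
$\omega=(s-\sigma)^{-N}$, gives $K_N(0)+\ell_{N-1}=0$ for all $N\geq d$ with
$N>M$. So $P_{f,\sigma}$ is a polynomial by (\ref{eqn:taylor}). The rest is the
computation made in \cite{MPM}. For large $\Re s$, integrating term by term,
\begin{align*}
\cL(W_\sigma(f))(s)
&=(s-\sigma)^d\int_0^\infty(K_d(t)-K_d(0))\,e^{-(s-\sigma)t}\,dt\\
&=\frac{n_\sigma}{s-\sigma}+\sum_{\rho\neq\sigma}n_\rho\,
\frac{(s-\sigma)^d}{(\rho-\sigma)^d}
\Big(\frac1{s-\rho}-\frac1{s-\sigma}\Big)=G(s),
\end{align*}
and $G-P_{f,\sigma}=f'/f$ by definition.
\end{remark}

\section{Basic applications}

In \cite{MPM}, the coefficients $c_j(\sigma)$ of each example are found from
explicit product expansions. With (\ref{eqn:P}) this step is no longer needed.
When $d=2$ the only coefficient is $c_0(\sigma)=-\ell_0$, which equals
$-f'(\sigma)/f(\sigma)$ if $\sigma$ is not in the divisor.

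\subsection{Classical Poisson formula}

Take $f(s)=1-e^{-\lambda s}$ with $\lambda>0$, and $\sigma=0$. The zeros are
$2\pi in/\lambda$ for $n\in\ZZ$, and we have $d=2$, $\mu_k=k\lambda$ and
$b_k=1/k$. Since
$$
\frac{f'(s)}{f(s)}=\frac\lambda{e^{\lambda s}-1}=\frac1s-\frac\lambda2+O(s),
$$
Theorem \ref{thm:main} gives
$W_0(f)=\frac\lambda2\,\delta_0+\lambda\sum_{k\geq1}\delta_{k\lambda}$.

In the definition of $W_0(f)$, the zero at the origin contributes $\unit$, and a
zero $\rho\neq0$ contributes $e^{\rho t}\unit+\rho^{-1}\delta_0$. The Dirac masses
coming from $\rho$ and $-\rho$ cancel. Adding the identity to its reflection under
$t\mapsto-t$, we find
$$
\sum_{n\in\ZZ}e^{2\pi int/\lambda}=\lambda\sum_{k\in\ZZ}\delta_{k\lambda}\,.
$$

\subsection{Explicit formula for Riemann zeros}

Take $f=\zeta$, for which $d=2$. By the Euler product, the total mass of the second
sum in (\ref{eqn:main}) at $t=\log n$ is $-\log p$ if $n$ is a power of a prime
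$p$, and is zero otherwise. So for every $\sigma$ outside the divisor,
$$
W_\sigma(\zeta)=-\frac{\zeta'(\sigma)}{\zeta(\sigma)}\,\delta_0
-\sum_p\sum_{k\geq1}(\log p)\,\delta_{k\log p}\,.
$$
At $\sigma=0$ the coefficient of $\delta_0$ is $-\log2\pi$. At $\sigma=1/2$ the
logarithmic derivative of $\pi^{-s/2}\Gamma(s/2)\zeta(s)$ vanishes, by the
functional equation, so the coefficient is
$$
-\frac{\log\pi}2+\frac12\,\frac{\Gamma'(1/4)}{\Gamma(1/4)}
=-\frac{\log\pi}2-\frac\pi4-\frac\gamma2-\frac32\log2\,,
$$
where $\gamma$ is Euler's constant. These agree with the two values obtained in
\cite[Section 7]{MPM}.

\begin{thebibliography}{99}

\bibitem{A} L. V. Ahlfors, \emph{Complex Analysis}, 3rd ed., McGraw-Hill, 1979.

\bibitem{H} W. K. Hayman, \emph{Meromorphic Functions}, Clarendon Press, Oxford,
1964.

\bibitem{J} M. J\'ez\'equel, \emph{Global trace formula for ultra-differentiable
Anosov flows}, arXiv:1901.09576.

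\bibitem{KS} P. Kurasov and P. Sarnak, \emph{Stable polynomials and crystalline
measures}, J. Math. Phys. \textbf{61} (2020), 083501; arXiv:2004.05678.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number
Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{MPM} V. Mu\~noz and R. P\'erez-Marco, \emph{Unified treatment of explicit
and trace formulas via Poisson-Newton formula}, Comm. Math. Phys. \textbf{336}
(2015), 1201--1230; arXiv:1309.1449.

\bibitem{MPM-long} V. Mu\~noz and R. P\'erez-Marco, \emph{Poisson-Newton formulas
and Dirichlet series}, arXiv:1301.6511.

\bibitem{MPM-genus} V. Mu\~noz and R. P\'erez-Marco, \emph{On the genus of
meromorphic functions}, Proc. Amer. Math. Soc. \textbf{143} (2015), 341--351;
arXiv:1306.2165.

\bibitem{N} D. J. Newman, \emph{Simple analytic proof of the prime number
theorem}, Amer. Math. Monthly \textbf{87} (1980), 693--696.

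\bibitem{OU} A. Olevskii and A. Ulanovskii, \emph{A simple crystalline measure},
arXiv:2006.12037.

\bibitem{T} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function},
2nd ed., Oxford University Press, 1986.

\bibitem{Zw} M. Zworski, \emph{Poisson formul\ae\ for resonances}, S\'eminaire
\'Equations aux D\'eriv\'ees Partielles, \'Ecole Polytechnique (1996--1997),
Expos\'e 13.

\end{thebibliography}

\end{document}
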